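\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fB}{\mathfrak B}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\wO}{\widetilde O}

\begin{document}

\subjclass[2020]{42B25, 35Q41}
\keywords{Pointwise convergence, dispersive equations, divergence sets}

\title[Simultaneous pointwise convergence]
{Simultaneous pointwise convergence for\\ dispersive equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

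\begin{abstract}
We study Carleson's convergence problem for the evolutions $e^{itP(D)}f$ on $\R^d$, $d\ge2$, where $P$ runs over all real polynomials of degree at most $k$ without constant or linear terms. We prove that every $f\in H^s$ admits a single null set off which all these evolutions converge to $f$ if and only if $s\ge \frac d2-\frac1{2(k-1)}$, with strict inequality when $d=k=2$. For every $s$ we also determine the largest Hausdorff dimension of the set where some evolution diverges. Both results come from a maximal estimate in which the supremum is taken over all coefficients of $P$. Its kernel is large only when the difference of two symbols is close to a power of a linear form, and we control the pairs for which this happens by a Bourgain--Guth induction on their directions.
\end{abstract}

\maketitle

\section{Introduction}
\noindent Let $d,k\ge 2$, and let $\cP=\cP(d,k)$ be the space of real polynomials
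\[P(\xi)=\sum_{2\le|\gamma|\le k}a_\gamma\xi^\gamma,\qquad \xi\in\R^d.\]
For $P\in\cP$, $N\ge1$ and $f\in L^2(\R^d)$ we set
\[
S^N_Pf(x)=(2\pi)^{-d}\int e^{i(x\cdot\xi+P(\xi))}e^{-|\xi|^2/N^2}\widehat f(\xi)\,d\xi,
\]
and $S_Pf(x)=\lim_{N\to\infty}S^N_Pf(x)$ whenever the limit exists. Thus $u=S_{tP}f$ solves $i\partial_tu+P(D)u=0$, and $S_0f=f$ almost everywhere. The \emph{divergence set} $\cD(f,P)$ is the complement of the set of those $x$ for which $S_{tP}f(x)$ exists for all small $t\ge0$ and
\[\lim_{t\downarrow0}S_{tP}f(x)=S_0f(x).\]
Carleson's problem is to find the $s\ge0$ for which $\cD(f,P)$ is a null set whenever $f\in H^s(\R^d)$.

For the Schr\"odinger equation on the line the answer is $s\ge1/4$, by Carleson \cite{ca} and Dahlberg and Kenig \cite{dk}. In higher dimensions Sj\"olin \cite{sj} and Vega \cite{ve} proved convergence for $s>1/2$. Bourgain \cite{bo} showed that $s\ge d/(2(d+1))$ is necessary, and convergence above this exponent was obtained by Du, Guth and Li \cite{dgl} for $d=2$ and by Du and Zhang \cite{dz} for $d\ge3$. The endpoint is treated in the recent preprints \cite{oa1,oa2}. For nonelliptic quadratic symbols, Rogers, Vargas and Vega \cite{rvv} found the threshold $1/2$. Counterexamples for symbols of higher degree are given in \cite{acp,epv,chu}. For one equation at a time, the threshold never exceeds $1/2$.

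\begin{thm}[\cite{bad,rvv}]\label{known}
Let $P\in\cP$ and $s>1/2$. Then $\cD(f,P)$ is a null set for every $f\in H^s(\R^d)$.
\end{thm}

\subsubsection*{Simultaneous convergence}
The null set in Theorem \ref{known} depends on the equation. We ask when it can be chosen independently of the coefficients, that is, when
\[\cD(f,\cU)=\bigcup_{P\in\cU}\cD(f,P)\]
is a null set for a given open set $\cU\subset\cP$. If $k=2$ and $\cU$ is a small neighborhood of $-|\xi|^2$, the question is whether, at almost every point, $e^{it\Delta_g}f$ converges for all constant metrics $g$ near the Euclidean one.

This is a multi-parameter form of Carleson's problem, in which each coefficient of $P$ acts as a time variable. Sj\"olin and Soria \cite{ss} studied multi-parameter maximal functions for phases with separated variables. Weighted $L^2$ restriction estimates for quadratic manifolds of higher codimension, which are closely related to the case $k=2$, were obtained by Cao, Li, Miao and Pang \cite{clmp}. We are not aware of an earlier sharp result for the full family $\cP$, for any $d,k\ge2$. The Cauchy--Schwarz inequality gives simultaneous convergence for $s>d/2$, and the classical one dimensional argument, applied along rays, gives it for $s\ge d/2-1/(2k)$. Our first theorem is the complete answer.

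\begin{thm}\label{main}
Let $d,k\ge2$, $s\ge0$, and set
\[s_\circ=s_\circ(d,k)=\frac d2-\frac1{2(k-1)}.\]
\begin{enumerate}
\item[(i)] Suppose that $s>s_\circ$, or that $s=s_\circ$ and $(d,k)\ne(2,2)$. If $f\in H^s(\R^d)$, then for almost every $x$ the means $S^N_Pf(x)$ converge uniformly in $P\in\cP$. In particular, $\cD(f,\cP)$ is a null set.
\item[(ii)] In all other cases there is an $f\in H^s(\R^d)$ with the following property. For every $x\in\R^d$, we have $\limsup_{t\downarrow0}|S_{tP}f(x)|=\infty$ for all $P$ in a dense $G_\delta$ subset of $\cP$. In particular, $\cD(f,\cU)=\R^d$ for every nonempty open $\cU\subset\cP$.
\end{enumerate}
\end{thm}

Thus an arbitrarily small freedom in the metric raises the critical exponent for the Schr\"odinger equation from $d/(2(d+1))$ to $(d-1)/2$.

\subsubsection*{Divergence sets}
The study of the Hausdorff dimension of divergence sets goes back to Sj\"ogren and Sj\"olin \cite{sjsj}. For the Schr\"odinger equation, Barcel\'o, Bennett, Carbery and Rogers \cite{bbcr} showed that the largest possible dimension is $d-2s$ if $d/4\le s\le d/2$. For smaller $s$ there are upper and lower bounds (see \cite{dz,lr}), but to our knowledge no complete description when $d\ge2$. For the simultaneous problem the dimension can be found for every $s$.

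\begin{thm}\label{dimension}
Let $d,k\ge2$, and let $\cU\subset\cP$ be open and nonempty. Then
\[
\sup_{f\in H^s(\R^d)}\dim_H\cD(f,\cU)=
\begin{cases}
d,& 0\le s<s_\circ,\\[2pt]
k(d-2s),& s_\circ\le s<\frac d2-\frac1{2k},\\[2pt]
d-2s,& \frac d2-\frac1{2k}\le s<\frac d2.
\end{cases}
\]
\end{thm}

As $s$ increases, the dimension drops from $d$ to $k/(k-1)$ at $s_\circ$, and from $1$ to $1/k$ at $d/2-1/(2k)$.

\subsubsection*{Maximal estimate}
The positive parts of these theorems follow from a bound for
\[\cM f(x)=\sup_{N\ge1}\,\sup_{P\in\cP}|S^N_Pf(x)|,\]
where the size of $P$ is not restricted. We call a positive Borel measure $\mu$ on $\R^d$ \emph{$\alpha$-dimensional} if $\mu(B(x,r))\le r^\alpha$ for all $x$ and all $r>0$.

\begin{thm}\label{maximal}
Let $0<\alpha\le d$, $2\le q<\infty$ and $s\ge0$. Suppose that
\begin{equation}\label{range}
s\ge s_\circ,\qquad s>\frac d2-\frac\alpha q,\qquad s>\frac d2-\frac1{2k}-\frac{(\alpha-1)_+}{kq},
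\end{equation}
where equality is allowed in the last condition if $\alpha\le1$. Then
\begin{equation}\label{maxest}
\|\cM f\|_{L^q(\mu)}\le C\|f\|_{H^s}
\end{equation}
holds uniformly for $\alpha$-dimensional measures $\mu$ supported in $B(0,1)$. Conversely, such a uniform estimate implies \eqref{range} with $\ge$ in place of $>$.
\end{thm}

For Lebesgue measure and $s=s_\circ$ the range is $2\le q<2(d-1)(k-1)$. We do not decide \eqref{maxest} in all the remaining cases of equality; they are not needed for Theorems \ref{main} and \ref{dimension}.

\subsubsection*{Commuting flows in the plane}
Let $V$ be a nonzero linear space of quadratic forms on $\R^2$. Denote by $s(V)$ the infimum of the $s$ for which $\|\sup_{P\in V,\,\|P\|\le1}|S_Pf|\|_{L^2(B(0,1))}\le C\|f\|_{H^s}$ holds for Schwartz functions $f$. Together with the known one-parameter results, Theorem \ref{maximal} determines this number for every $V$.

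\begin{cor}
We have $s(V)=1/4$ if $V$ is spanned by one form of rank one, $s(V)=1/3$ if $V$ is spanned by one definite form, and $s(V)=1/2$ otherwise.
\end{cor}

The first two cases follow from \cite{ca,dk} and \cite{bo,dgl} after a linear change of variables. Any other $V$ contains an indefinite form, because a space of dimension at least two contains a nonzero form of trace zero. So $s(V)\ge1/2$ by \cite{rvv}, and $s(V)\le 1/2$ by Theorem \ref{maximal}.

\subsubsection*{About the paper.}
As in \cite{ca,kr,bbcr}, we linearize the supremum by choosing a symbol $P_x$ for each $x$ and consider the kernel of $TT^*$. A pointwise bound for this kernel which is uniform in the symbols cannot go below $s=d/2-1/(2k)$. In Section 2 we show that, down to $s=s_\circ$, there is only one obstruction: the part of $P_x-P_y$ of degree $k$ has to be close to a nonzero multiple of $((x-y)\cdot\xi)^k$. For this we use the stationary set estimate of Basu, Guo, Zhang and Zorin-Kranich \cite{bgzz}.

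In Section 3 we show that such pairs $(x,y)$ are rare, however the $P_x$ are chosen. The points $y$ which form such a pair with each of two given points, in transversal directions, lie near a conic. Counting common neighbors in this way is a familiar device for tangencies of circles (see Kolasa and Wolff \cite{kw}). It gives a bilinear estimate, which we turn into a linear one by the broad--narrow induction of Bourgain and Guth \cite{bg}, applied at both ends of each pair. Section 4 contains the examples.

\subsubsection*{Notations.}
\begin{enumerate}
\item[$\bullet$] $X\lesssim Y$ means $X\le CY$, where $C$ may depend on $d$, $k$ and the exponents, but not on symbols, measures or scales. The same applies to constants denoted by $c$, $C$, unless stated otherwise.
\item[$\bullet$] We write $x=(x_1,x')\in\R\times\R^{d-1}$, and $e_1=(1,0,\dots,0)$.
\item[$\bullet$] For a polynomial $P$, $\|P\|=\sup_{|\xi|\le1}|P(\xi)|$, and $P^{(j)}$ is the homogeneous part of degree $j$. A \emph{$k$-form} is a real homogeneous polynomial of degree $k$, possibly zero.
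\item[$\bullet$] $u\otimes v$ is the matrix of $\xi\mapsto(v\cdot\xi)u$, and $|u\wedge v|$ is the area of the parallelogram spanned by $u,v$. Matrices carry the operator norm.
\item[$\bullet$] Throughout, $\beta=d-2s$ and $\kappa=(k\beta-1)_+$. If $0<\beta\le1/(k-1)$, then $0\le\kappa\le\beta$.
\end{enumerate}

\section{Estimates for the kernel}
In this section we estimate
\[
\cK_\tau(h,P)=\int e^{i(h\cdot\xi+P(\xi))}e^{-\tau|\xi|^2}|\xi|^{\beta-d}\,d\xi,
\qquad h\ne0,\quad P\in\cP,\quad \tau>0 .
\]
For a nonzero $k$-form $H$ let us set
\[
\fe(h,H)=\min_{a\in\R}\frac{\|H-a(h\cdot\xi)^k\|}{\|H\|},
\]
and let $\fe(h,0)=1$. This number lies in $[0,1]$ and does not change if $h$ or $H$ is multiplied by a nonzero scalar.

\begin{prop}\label{kernel}
Let $\beta\in(0,1/(k-1)]$ be rational. If $\beta=1$, assume also that $d\ge3$. Then, uniformly in $\tau$ and $P$,
\begin{equation}\label{kerest}
|\cK_\tau(h,P)|\lesssim|h|^{-\beta}\,\fe(h,P^{(k)})^{-\kappa/2}.
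\end{equation}
\end{prop}

Here and below a factor with exponent $0$ equals $1$, and a negative power of $0$ is $\infty$.

\subsection{Reduction to sublevel sets}
The following is Theorem 1.1 of \cite{bgzz}, after an affine change of variables and a change of normalization.

\begin{thm}[\cite{bgzz}]\label{stationary}
Let $\Phi$ be a bounded real semialgebraic function on $I=[-1,1]^d$. Then
\[
\Big|\int_Ie^{i\Phi(\zeta)}d\zeta\Big|\le C\sup_{b\in\R}|\{\zeta\in I:|\Phi(\zeta)-b|\le1\}|,
\]
where $C$ depends only on $d$ and on a bound for the number and the degrees of the polynomials which describe the graph of $\Phi$.
\end{thm}

\begin{lem}\label{weighted}
Let $\beta\in(0,1)$ be rational, and let $\Psi(\xi)=h\cdot\xi+P(\xi)$. Then
\[
|\cK_\tau(h,P)|\lesssim\sup_{b\ne0}\int_{\{|\Psi-b|\le1\}}|\xi|^{\beta-d}\,d\xi .
\]
\end{lem}

\begin{proof}
Since $e^{-\tau|\xi|^2}=\int_0^\infty\chi_{B(0,R)}(\xi)\,2\tau Re^{-\tau R^2}dR$, we may replace the Gaussian by $\chi_{B(0,R)}$. The substitution $\xi=R|\zeta|^{d/\beta-1}\zeta$ maps $B(0,1)$ onto $B(0,R)$ and turns $|\xi|^{\beta-d}d\xi$ into $(d/\beta)R^\beta d\zeta$. Define $\Phi(\zeta)=\Psi(\xi(\zeta))$ on $B(0,1)$ and $\Phi(\zeta)=L\zeta_1$ on the rest of $I$. As $\beta$ is rational, Theorem \ref{stationary} applies to $\Phi$ with a constant depending only on $d,k,\beta$. When $L\to\infty$, the contribution of $I\setminus B(0,1)$ to either side tends to zero. Finally, we may omit $b=0$, because $[-1,1]$ is covered by the intervals of length $2$ centered at $\pm1$.
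\end{proof}

\subsection{Sublevel sets on a ray}
The size of a sublevel set in one variable is governed by the clusters of roots (cf.\ Phong and Stein \cite{ps}). If $\beta\le1/(k-1)$, only a cluster containing all $k$ roots causes a loss.

\begin{lem}\label{ray}
Let $0<\beta\le1/(k-1)$, $b\neq 0$, and $F(r)=b\prod_{i=1}^k(1-u_ir)$ with $u_i\in\mathbb C$. Set $U=\max_i|u_i|$ and $\Delta=\max_{i,j}|u_i-u_j|$, and suppose that $U>0$. Then
\[
\int_{\{r>0:\,|F(r)|\le1\}}r^{\beta-1}dr\lesssim(|b|U)^{\kappa-\beta}(|b|\Delta)^{-\kappa}.
\]
\end{lem}

\begin{proof}
Let $B=|b|U$. The right hand side equals $B^{-\beta}(U/\Delta)^\kappa$, which is $\gtrsim B^{-\beta}$. The range $r\le1/B$ contributes $O(B^{-\beta})$. For $\rho=2^m/B$, $m=0,1,\dots$, set
\[
E_\rho=\{r\in[\rho,2\rho]:|F(r)|\le1\},\qquad J_\rho=\{i:1/4\le|u_i|\rho\le2\}.
\]
The contribution of $E_\rho$ is $O(\rho^{\beta-1}|E_\rho|)$. If $i\notin J_\rho$, then $|1-u_ir|\ge\frac12\max(1,|u_i|\rho)$ on $[\rho,2\rho]$. The product of these factors is therefore $\gtrsim U\rho$. (If the largest $|u_i|$ has its index in $J_\rho$, this holds because $U\rho\le2$.) Hence
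\begin{equation}\label{product}
\prod_{i\in J_\rho}|1-u_ir|\lesssim(B\rho)^{-1},\qquad r\in E_\rho .
\end{equation}

If $J_\rho=\emptyset$, then $E_\rho$ is empty unless $B\rho\lesssim1$. All such $\rho$ together contribute $O(B^{-\beta})$. There are at most $4k$ other values of $\rho$, and we treat them one at a time. Note that $|\{r\in\R:|1-u_ir|\le a\}|\le8a\rho$ for $i\in J_\rho$ and $a>0$. So \eqref{product} gives
\begin{equation}\label{first}
|E_\rho|\lesssim\rho\,(B\rho)^{-1/\#J_\rho}.
\end{equation}
Since $B\rho\ge1$, the contribution is $O(B^{-\beta})$ whenever $\#J_\rho\le1/\beta$.

There remains the case $\#J_\rho=k$, $\beta>1/k$. For each $r\in[\rho,2\rho]$, one of the $k$ factors in \eqref{product} is at least $\Delta\rho/2\ge\Delta/(8U)$. Using the other $k-1$ factors we get
\begin{equation}\label{second}
|E_\rho|\lesssim\rho\,(B\rho\Delta/U)^{-1/(k-1)}.
\end{equation}
Let $\vartheta=(k-1)\kappa\in(0,1]$, so that $(1-\vartheta)/k+\vartheta/(k-1)=\beta$. The geometric mean of \eqref{first} and \eqref{second} with weights $1-\vartheta$ and $\vartheta$ is $|E_\rho|\lesssim\rho(B\rho)^{-\beta}(U/\Delta)^\kappa$, as required.
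\end{proof}

\subsection{Proof of Proposition \ref{kernel}}
Write $\fe=\fe(h,P^{(k)})$. If $\kappa>0$, we may assume that $\fe>0$.

\subsubsection*{The case $\beta<1$}
Fix $b\ne0$. For $\theta\in\R^d$ let $u_1(\theta),\dots,u_k(\theta)$ be the roots of
\[
G_\theta(u)=u^k-b^{-1}\big((h\cdot\theta)u^{k-1}+P^{(2)}(\theta)u^{k-2}+\dots+P^{(k)}(\theta)\big).
\]
Then $b-\Psi(r\theta)=b\prod_i(1-u_i(\theta)r)$. By Lemma \ref{weighted}, polar coordinates and Lemma \ref{ray}, it suffices to show that
\begin{equation}\label{sphere}
\int_{\mathbb S^{d-1}}(|b|U(\theta))^{\kappa-\beta}(|b|\Delta(\theta))^{-\kappa}d\theta\lesssim|h|^{-\beta}\fe^{-\kappa/2}.
\end{equation}
The mean of the roots is the linear form $m(\theta)=h\cdot\theta/(kb)$. Hence
\begin{equation}\label{Ubound}
|b|U(\theta)\ge|h\cdot\theta|/k .
\end{equation}
Since $\beta<1$, this proves \eqref{sphere} when $\kappa=0$.

Let $\kappa>0$. We center the roots and write
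\[
G_\theta(m(\theta)+v)=v^k+\sum_{j=2}^kQ_j(\theta)v^{k-j}.
\]
Each $Q_j$ is a real homogeneous polynomial of degree $j$. Up to sign it is the $j$-th elementary symmetric function of the numbers $u_i-m$, so $|Q_j(\theta)|\lesssim\Delta(\theta)^j$. Set $\sigma=\max_j\|Q_j\|^{1/j}/\|m\|$. We claim that
\begin{equation}\label{square}
\fe\le4\sigma^2 .
\end{equation}
This is clear if $\sigma>1/2$. Otherwise we use $P^{(k)}(\theta)=-bG_\theta(0)$. Taking $v=-m(\theta)$ above gives
\[
\|P^{(k)}+b(-m)^k\|\le|b|\|m\|^k\sum_{j=2}^k\sigma^j\le2\sigma^2|b|\|m\|^k .
\]
In particular $\|P^{(k)}\|\ge|b|\|m\|^k/2>0$, and \eqref{square} follows.

Choose $j$ which attains the maximum defining $\sigma$, and let $Q=Q_j/\|Q_j\|$. Since $|b|\|m\|=|h|/k$, we obtain from \eqref{square}
\[
|b|\Delta(\theta)\gtrsim|h|\,\fe^{1/2}|Q(\theta)|^{1/j}.
\]
By this, \eqref{Ubound}, and the inequality $X^{\kappa-\beta}Y^{-\kappa}\le X^{-\beta}+Y^{-\beta}$, the left hand side of \eqref{sphere} is bounded by a constant times
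\[
|h|^{-\beta}\fe^{-\kappa/2}\int_{\mathbb S^{d-1}}\Big(\Big|\frac h{|h|}\cdot\theta\Big|^{-\beta}+|Q(\theta)|^{-\beta/j}\Big)d\theta .
\]
For a homogeneous polynomial $Q$ of degree $j$ with $\|Q\|=1$ and for $0<a<1/j$, one has $\int_{\mathbb S^{d-1}}|Q|^{-a}\le C(d,j,a)$; see Ricci and Stein \cite[Section 2]{rs}. So the last integral is $O(1)$, and \eqref{sphere} is proved.

\subsubsection*{The case $\beta=1$}
Now $k=2$, $\kappa=1$ and $d\ge3$. The sublevel integral may diverge, so we compute with Gaussians instead. By scaling and an orthogonal change of variables we may assume that $|h|=1$, $P(\xi)=\sum a_j\xi_j^2$, and $h_1\ge d^{-1/2}$. We insert
\[|\xi|^{1-d}=C\int_0^\infty e^{-t|\xi|^2}t^{(d-3)/2}dt\]
and evaluate the integral in $\xi$. After replacing $t+\tau$ by $t$ and using $d\ge3$, we get
\[
|\cK_\tau(h,P)|\lesssim\int_0^\infty t^{-3/2}\prod_{j=1}^d\varphi_j(t)\,dt,
\]
where
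\[
\varphi_j(t)=\Big(1+\frac{a_j^2}{t^2}\Big)^{-1/4}\exp\Big(-\frac{th_j^2}{4(t^2+a_j^2)}\Big)\le1 .
\]
Let $a=|a_1|$. For $t\ge a$ we have $\varphi_1(t)\le e^{-c/t}$, so this range contributes $O(1)$. As $\fe\le1$, we may thus assume $a>0$.

Set $\eps_j=\max(|a_j|/a,|h_j|)$, and choose $j\ge2$ for which $\eps_j$ is largest. Then $|h-e_1|\lesssim\eps_j$, so $\|P-a_1(h\cdot\xi)^2\|\lesssim a\eps_j$. Since $\|P\|\ge a$, it follows that $\fe\lesssim\eps_j$. It remains to show that
\[
\mathcal I:=\int_0^at^{-3/2}\varphi_1(t)\varphi_j(t)\,dt\lesssim\eps_j^{-1/2}.
\]
For $t\le a$ we have
\begin{equation}\label{phi1}
\varphi_1(t)\le(t/a)^{1/2}e^{-ct/a^2}\lesssim t^{1/4}.
\end{equation}
If $\eps_j=|a_j|/a$, we use $\varphi_j(t)\le(t/|a_j|)^{1/2}$ and obtain
\[
\mathcal I\lesssim(a|a_j|)^{-1/2}\int_0^\infty t^{-1/2}e^{-ct/a^2}dt\lesssim(a/|a_j|)^{1/2}.
\]
Suppose that $\eps_j=|h_j|>|a_j|/a$. The part of $\mathcal I$ where $t<|a_j|$, which is absent if $a_j=0$, is at most
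\[
(a|a_j|)^{-1/2}\int_0^\infty t^{-1/2}e^{-th_j^2/(8a_j^2)}dt\lesssim\frac{(|a_j|/a)^{1/2}}{|h_j|}\le|h_j|^{-1/2}.
\]
By the second bound in \eqref{phi1}, the part where $t\ge|a_j|$ is
\[
\lesssim\int_0^\infty t^{-5/4}e^{-h_j^2/(8t)}dt\lesssim|h_j|^{-1/2}.
\]
This finishes the proof of Proposition \ref{kernel}. \qed

\section{Maximal estimates}
In this section we prove the positive parts of Theorems \ref{main}--\ref{maximal}. The main step is the following bound for the pairs on which the last factor in \eqref{kerest} is large. No regularity of $x\mapsto H_x$ is assumed.

\begin{prop}\label{incidence}
Let $1\le\alpha\le d$, let $\mu$ be $\alpha$-dimensional, and let $x\mapsto H_x$ be a Borel map from $\R^d$ to the $k$-forms. For $r>0$ and $0<\eps\le1$ set
\[
\Gamma(r,\eps)=\{(x,y):r/2<|x-y|\le r,\ \fe(x-y,H_x-H_y)\le\eps\}.
\]
Then, for every $\nu>0$ and all $f,g\ge0$,
\begin{equation}\label{incest}
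\iint_{\Gamma(r,\eps)}f(x)g(y)\,d\mu(x)d\mu(y)\le C_\nu\, r^\alpha\eps^{\frac{\alpha-1}2-\nu}\|f\|_{L^2(\mu)}\|g\|_{L^2(\mu)},
\end{equation}
with $C_\nu$ independent of $\mu$ and of the map.
\end{prop}

\subsection{Reduction to quadratic forms}
Replacing $\mu$ by $r^{-\alpha}\mu(r\,\cdot)$ and $H_x$ by $H_{rx}$, we may assume that $r=1$. Schur's test gives \eqref{incest} if $\eps\gtrsim1$, so let $\eps$ be small.

Suppose that $(x,y)\in\Gamma(1,\eps)$ and $h=x-y$. Then $H_x-H_y\neq0$, and there is an $a\ne0$ with $\|H_x-H_y-a(h\cdot\xi)^k\|\le2\eps|a|$. Let $A^i_x$ be the Hessian of the quadratic form $\partial_i^{k-2}H_x$. Differentiation gives
\[
A^i_x-A^i_y=k!\,a\,h_i^{k-2}\,h\otimes h+O(\eps|a|),
\]
and $|h_i|\gtrsim1$ for some $i$. Hence, after $\eps$ is multiplied by a constant, $\Gamma(1,\eps)$ is covered by $d$ sets of the form
\begin{align*}
\Gamma=\big\{(x,y):\ &1/2<|x-y|\le1,\\
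&\|A_x-A_y-a\,(x-y)\otimes(x-y)\|\le\eps|a|\text{ for some }a\ne0\big\},
\end{align*}
where $x\mapsto A_x$ is a Borel map to the real symmetric matrices. It suffices to prove \eqref{incest} for $\Gamma$, which is a symmetric Borel set.

Let $\mathbb P$ be the space of lines through the origin, with the metric $\dist([u],[v])=|u\wedge v|/(|u||v|)$. For a Borel set $\Omega\subset\mathbb P$ we define
\[
G_\Omega f(y)=\int\chi_\Gamma(x,y)\,\chi_\Omega([x-y])\,f(x)\,d\mu(x).
\]
These operators have nonnegative symmetric kernels, and we need to bound $G_{\mathbb P}$. Until the end of Section \ref{induction}, norms and inner products of functions are those of $L^2(\mu)$.

\subsection{Bilinear estimate}
We begin with the geometric fact behind Proposition \ref{incidence}.

\begin{lem}\label{conic}
Let $K\ge2$, $0<\delta\le1$, $z\in\R^d$, and let $B$ be a symmetric matrix. Let $Z$ be the set of $u\in\R^d$ such that, with $v=u-z$,
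\[|u|,|v|\le2,\qquad|u\wedge v|\ge1/K,\]
and
\begin{equation}\label{two}
\|B-a\,u\otimes u+b\,v\otimes v\|\le\delta(|a|+|b|)
\end{equation}
for some $(a,b)\in\R^2\setminus\{0\}$. Then $Z$ can be covered by $O(K^C\delta^{-1})$ balls of radius $\delta$.
\end{lem}

\begin{proof}
We write $\wO(\delta)$ for $O(K^C\delta)$. We may assume that $Z\neq\emptyset$ and that $\delta\le K^{-C_0}$ with $C_0$ large, since otherwise we can cover all of $B(0,2)$. Let $u\in Z$. For all real $\lambda_1,\lambda_2$,
\begin{align}
|\lambda_1u+\lambda_2v|&\gtrsim K^{-1}(|\lambda_1|+|\lambda_2|),\label{indep}\\
\|\lambda_1u\otimes u+\lambda_2v\otimes v\|&\gtrsim K^{-2}(|\lambda_1|+|\lambda_2|).\label{indep2}
\end{align}
The first bound follows by taking exterior products with $u$ and $v$. For the second, apply the matrix to unit vectors in the span of $u,v$ which are orthogonal to $u$ or to $v$. By \eqref{two} and \eqref{indep2} we have $B\ne0$, so we may normalize $\|B\|=1$. Then
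\begin{equation}\label{approx}
B=a\,u\otimes u-b\,v\otimes v+\wO(\delta),\qquad1\lesssim|a|+|b|\lesssim K^2 .
\end{equation}

We first show that $Z$ lies near a plane. Since $|u\wedge z|\ge1/K$, we have $0<|z|\le4$. Let $\Pi$ be the orthogonal projection onto $z^\perp$. Then $\Pi u=\Pi v$, $|\Pi u|\gtrsim1/K$, and
\[\Pi B=(\Pi u)\otimes(au-bv)+\wO(\delta).\]
By \eqref{indep}, $\|\Pi B\|\gtrsim K^{-2}$. Choose, independently of $u$, a unit vector $w$ such that $e=\Pi Bw$ has length $\|\Pi B\|$. Then $e=\lambda\Pi u+\wO(\delta)$ for a scalar $\lambda$, and necessarily $|\lambda|\gtrsim K^{-2}$. So $u$ is within $\wO(\delta)$ of the two dimensional plane $V$ spanned by $z$ and $e$. Let $\bar u$ be the orthogonal projection of $u$ onto $V$, and let $\bar v=\bar u-z$. Then \eqref{indep} and \eqref{approx} remain true for $\bar u,\bar v$, and $|\bar u\wedge\bar v|\gtrsim1/K$.

Let $J$ be a rotation of $V$ by a right angle, and consider the polynomial
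\[Q(p)=(BJp)\cdot J(p-z),\qquad p\in V .\]
It has degree at most two and does not depend on $u$. Since $\bar u\cdot J\bar u=\bar v\cdot J\bar v=0$, \eqref{approx} gives $Q(\bar u)=\wO(\delta)$. The derivative of $Q$ at $\bar u$ along $p\in V$ is $Jp\cdot BJ(\bar u+\bar v)$, and
\[BJ(\bar u+\bar v)=(\bar u\cdot J\bar v)(a\bar u+b\bar v)+\wO(\delta).\]
As $|\bar u\cdot J\bar v|=|\bar u\wedge\bar v|$, we get $|\nabla Q(\bar u)|\gtrsim K^{-2}$ from \eqref{indep}. The second derivatives of $Q$ are $O(1)$. Moving from $\bar u$ along $\pm\nabla Q(\bar u)$, we therefore meet a zero of $Q$ within distance $\wO(\delta)$.

Thus $Q$ is not constant, and $Z$ lies in the $\wO(\delta)$-neighborhood of $\{Q=0\}\cap B(0,3)$. This set is part of a possibly degenerate conic, so it is covered by $O(\delta^{-1})$ balls of radius $\delta$. The lemma follows.
\end{proof}

\begin{prop}\label{bilinear}
Let $K\ge2$ and $\sqrt\eps\le\rho\le1$. Suppose that $\Omega_1,\Omega_2\subset\mathbb P$ are Borel sets in a common ball of radius $\rho$, and that $\dist(\Omega_1,\Omega_2)\ge\rho/K$. Then, for $f\ge0$,
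\[\int G_{\Omega_1}f\;G_{\Omega_2}f\,d\mu\lesssim K^C\eps^{\alpha-1}\|f\|^2 .\]
\end{prop}

\begin{proof}
By rotation we may assume that the ball is centered at $[e_1]$. The integral equals $\iint\mu(Y_{x,\tilde x})f(x)f(\tilde x)\,d\mu(x)d\mu(\tilde x)$, where
\[
Y_{x,\tilde x}=\{y:(x,y),(\tilde x,y)\in\Gamma,\ [y-x]\in\Omega_1,\ [y-\tilde x]\in\Omega_2\}.
\]
Let $L(x_1,x')=(x_1,x'/\rho)$. For $y\in Y_{x,\tilde x}$ put $u=L(y-x)$ and $v=L(y-\tilde x)$. Then $|u|,|v|\le2$ and
\[|u\wedge v|\ge\rho^{-1}|(y-x)\wedge(y-\tilde x)|\ge1/(4K).\]
We subtract the approximate formulas for $A_y-A_x$ and $A_y-A_{\tilde x}$ in the definition of $\Gamma$, so that $A_y$ cancels. Multiplying by $L$ on both sides, we obtain \eqref{two} with
\[B=L(A_{\tilde x}-A_x)L,\qquad z=L(\tilde x-x),\qquad\delta=\eps/\rho^2 .\]
The preimage under $L$ of a ball of radius $\delta$ is covered by $O(1/\rho)$ balls of radius $\rho\delta$. Hence Lemma \ref{conic} yields
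\[\mu(Y_{x,\tilde x})\lesssim K^C\delta^{-1}\rho^{-1}(\rho\delta)^\alpha=K^C(\eps/\rho)^{\alpha-1}.\]
Moreover, $Y_{x,\tilde x}$ is empty unless $|x_1-\tilde x_1|\le2$ and $|x'-\tilde x'|\le2\rho$. When one of the two points is fixed, this confines the other to a tube of $\mu$-measure $O(\rho^{\alpha-1})$. Schur's test gives the result.
\end{proof}

\subsection{Proof of Proposition \ref{incidence}}\label{induction}
The bound in Proposition \ref{bilinear} does not depend on $\rho$, which allows an induction on the angular scale.

\subsubsection*{Induction quantity}
For $0<\rho\le1$, let $\cA(\rho)$ be the supremum of the operator norms $\|G_\Omega\|$ over Borel sets $\Omega$ contained in a closed ball of radius $\rho$. Then $\|G_{\mathbb P}\|\le\cA(1)$. A tube of length $2$ and radius $\rho$ has $\mu$-measure $O(\rho^{\alpha-1})$, so by Schur's test
\begin{equation}\label{trivial}
\cA(\rho)\lesssim\rho^{\alpha-1}.
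\end{equation}

\subsubsection*{Decomposition}
Let $K\ge2$, $\sqrt\eps\le\rho\le1$, and let $\Omega$ lie in a ball of radius $\rho$. Using a maximal $\rho/K$-separated subset of $\Omega$, we partition $\Omega$ into $O(K^{d-1})$ Borel sets $\omega$, each contained in the ball of radius $\rho/K$ about its own point of that subset. We call $\omega,\tilde\omega$ \emph{transversal} if $\dist(\omega,\tilde\omega)\ge\rho/K$. For each $\omega$, at most $C_d$ of the sets fail to be transversal to it, where $C_d\ge2$ depends only on $d$. If $t_\omega\ge0$, comparison with the largest term gives
\begin{equation}\label{dichotomy}
\sum_\omega t_\omega\le C_d\max_\omega t_\omega+\sum_{\omega,\tilde\omega\text{ transversal}}(t_\omega t_{\tilde\omega})^{1/2}.
\end{equation}
For $f\ge0$ let $\fB f=\sum_{\omega,\tilde\omega\text{ transversal}}(G_\omega f\,G_{\tilde\omega}f)^{1/2}$. By Proposition \ref{bilinear},
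\begin{equation}\label{broad}
\|\fB f\|\lesssim K^C\eps^{(\alpha-1)/2}\|f\| .
\end{equation}

Let $f,g\ge0$. Partition $\R^d$ into Borel sets $Y_\omega$ such that, on $Y_\omega$, the function $G_\omega f$ is the largest among the $G_{\tilde\omega}f$. Put $g_\omega=g\chi_{Y_\omega}$. By \eqref{dichotomy} with $t_\omega=G_\omega f(y)$ and the symmetry of $G_\omega$,
\[
\langle G_\Omega f,g\rangle\le C_d\Big\langle f,\sum_\omega G_\omega g_\omega\Big\rangle+\langle\fB f,g\rangle .
\]
We now repeat this at the other end, with $t_\omega=G_\omega g_\omega(x)$. Since $G_\omega g_\omega\le G_\omega g$, we obtain a second partition $\{X_\omega\}$ such that, with $f_\omega=f\chi_{X_\omega}$,
\[
\langle G_\Omega f,g\rangle\le C_d^2\sum_\omega\langle f_\omega,G_\omega g_\omega\rangle+C_d\langle f,\fB g\rangle+\langle\fB f,g\rangle .
\]
The $f_\omega$ have disjoint supports, and so do the $g_\omega$. By the Cauchy--Schwarz inequality the sum is at most $\cA(\rho/K)\|f\|\|g\|$. With \eqref{broad} we conclude that
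\begin{equation}\label{recursion}
\cA(\rho)\le C_d^2\,\cA(\rho/K)+CK^C\eps^{(\alpha-1)/2},\qquad\sqrt\eps\le\rho\le1 .
\end{equation}

\subsubsection*{Closing the induction}
Let $m$ be the least integer with $K^{-m}<\sqrt\eps$. We apply \eqref{recursion} $m$ times, starting from $\rho=1$, and then use \eqref{trivial}. Since $m\le1+\log(1/\eps)/(2\log K)$, this gives
\[
\cA(1)\lesssim K^CC_d^{2m}\eps^{(\alpha-1)/2}\lesssim K^C\eps^{\frac{\alpha-1}2-\frac{\log C_d}{\log K}} .
\]
Choosing $K$ with $\log C_d\le\nu\log K$, we get \eqref{incest}. \qed

\subsection{Proof of Theorem \ref{maximal}: sufficiency}
We may assume that $s<d/2$. In terms of $\beta$ and $\kappa$, the hypotheses say that
\begin{equation}\label{betarange}
0<\beta\le\frac1{k-1},\qquad\beta<\frac{2\alpha}q,\qquad\text{and either }\kappa=0\ \text{ or }\ \frac\kappa2<\frac{\alpha-1}q .
\end{equation}
If $\beta$ is irrational, these conditions persist when $\beta$ is slightly increased. So we may assume that $\beta$ is rational. If $\beta=1$, then $k=2$, $\kappa=1$, and the last condition forces $d\ge\alpha>2$. Thus Proposition \ref{kernel} applies.

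By continuity in $(N,P)$ and monotone convergence, it is enough to take the supremum over a finite set of pairs $(N,P)$, with a bound independent of this set. Since $s>0$, it suffices to bound
\[
Tg(x)=\int e^{i(x\cdot\xi+P_x(\xi))}e^{-|\xi|^2/N_x^2}|\xi|^{-s}g(\xi)\,d\xi
\]
from $L^2(\R^d)$ to $L^q(\mu)$, uniformly over Borel maps $x\mapsto(N_x,P_x)$ with finite range. Equivalently, we bound $TT^*$ from $L^{q'}(\mu)$ to $L^q(\mu)$. Its kernel is
\[\cK_\tau(x-y,P_x-P_y),\qquad\tau=N_x^{-2}+N_y^{-2}.\]
We may ignore the diagonal, since $\mu$ has no atoms. Below, $r\le2$ and $\eps\le1$ run over dyadic numbers.

If $\kappa=0$, the kernel is $O(\sum_rr^{-\beta}\chi_{\{|x-y|\le r\}})$. The operator with kernel $\chi_{\{|x-y|\le r\}}$ has norm $O(r^\alpha)$ on $L^2(\mu)$, and norm at most $1$ from $L^1(\mu)$ to $L^\infty(\mu)$. By interpolation, $\|TT^*\|\lesssim\sum_rr^{2\alpha/q-\beta}\lesssim1$.

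If $\kappa>0$, then $\alpha>1$. Define $\Gamma(r,\eps)$ with $H_x=P_x^{(k)}$. By Proposition \ref{kernel} the kernel is
\[O\Big(\sum_r\sum_\eps r^{-\beta}\eps^{-\kappa/2}\chi_{\Gamma(r,\eps)}\Big).\]
Interpolating \eqref{incest} with the same trivial bound, we get
\[
\|TT^*\|\lesssim_\nu\sum_r r^{\frac{2\alpha}q-\beta}\sum_\eps\eps^{\frac{\alpha-1}q-\frac\kappa2-\frac{2\nu}q}.
\]
By \eqref{betarange} both sums converge when $\nu$ is small. \qed

\subsection{Pointwise convergence}\label{convergence}
For $f\in H^s$ consider the Borel function
\[
\omega_f(x)=\limsup_{N,N'\to\infty}\ \sup_{P\in\cP}|S^N_Pf(x)-S^{N'}_Pf(x)| .
\]
If $\omega_f(x)=0$, then $P\mapsto S_Pf(x)$ is a uniform limit of continuous functions on $\cP$. Hence $\cD(f,\cP)\subset\{\omega_f>0\}$. For a Schwartz function $g$ we have $\omega_g=0$, so $\omega_f\le2\cM(f-g)$. By density and translation invariance, $\omega_f=0$ holds $\mu$-almost everywhere for every $\alpha$-dimensional $\mu$, provided that the hypotheses of Theorem \ref{maximal} hold with $q=2$.

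For $q=2$, conditions \eqref{betarange} read $\alpha>\beta$ if $0<\beta\le1/k$, and $\alpha>k\beta$ if $1/k<\beta\le1/(k-1)$. In this range $k\beta<d$ unless $d=k=2$ and $\beta=1$. Taking $\alpha=d$ therefore proves Theorem \ref{main} (i).

By Frostman's lemma \cite[Theorem 8.8]{ma}, a Borel set of Hausdorff dimension greater than $\alpha$ carries a nonzero $\alpha$-dimensional measure. So $\{\omega_f>0\}$ has dimension at most $\beta$ in the first range and at most $k\beta$ in the second. This is the upper bound in Theorem \ref{dimension}.

\section{Sharpness of the estimates}
In this section we complete the proofs of Theorems \ref{main}--\ref{maximal}. The examples use symbols which cancel the linear phase $x\cdot\xi$ to high order along a hyperplane. For $k=2$ this is a variant of the example of Rogers, Vargas and Vega \cite{rvv}.

\subsection{Proof of Theorem \ref{maximal}: necessity}
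For $z\in\R^d$ and $\lambda\ge1$ set
\begin{align*}
\Psi_z(\eta)&=-\frac{z_1}k(1-\eta_1)^k+(z'\cdot\eta')(1-\eta_1)^{k-1},\\
P_{\lambda,z}(\xi)&=\lambda\Psi_z(\xi/\lambda)+\lambda z_1/k-z\cdot\xi .
\end{align*}
Since $\Psi_z(0)=-z_1/k$ and $\nabla\Psi_z(0)=z$, we have
\begin{equation}\label{small}
P_{\lambda,z}\in\cP,\qquad\|P_{\lambda,z}\|\lesssim|z|/\lambda .
\end{equation}
Let $b$ be a bounded function with compact support, let $Y\subset\R^d$ be finite, and define $g$ by
\begin{equation}\label{g}
\widehat g(\xi)=b(\xi/\lambda)\sum_{y\in Y}e^{-iy\cdot\xi}.
\end{equation}
Then, for $y\in Y$,
\begin{equation}\label{value}
|S_{P_{\lambda,z}}g(y+z)|=\Big(\frac\lambda{2\pi}\Big)^d\,\Big|\sum_{\tilde y\in Y}\int e^{i\lambda\Psi_z(\eta)}e^{i\lambda(y-\tilde y)\cdot\eta}\,b(\eta)\,d\eta\Big| .
\end{equation}

Take $Y=\{0\}$, and let $b$ be the characteristic function of $\{|1-\eta_1|\le w,\ |\eta'|\le1\}$, where $0<w\le1$. Then $\|g\|_{H^s}\lesssim\lambda^{s+d/2}w^{1/2}$. By \eqref{value}, $\cM g\gtrsim\lambda^dw$ on
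\[\mathcal T=\{z\in B(0,1):|z_1|\le c\lambda^{-1}w^{-k},\ |z'|\le c\lambda^{-1}w^{1-k}\}.\]
Thus \eqref{maxest} implies $\lambda^\beta w\,\mu(\mathcal T)^{2/q}\lesssim1$. We choose $w=\lambda^{-1/(k-1)}$, $w=1$ and $w=\lambda^{-1/k}$. Then $\mathcal T$ is comparable to a unit ball, a ball of radius $1/\lambda$, and a tube of length $1$ and radius $w$, respectively. A suitable multiple of Lebesgue measure on $\mathcal T$ is $\alpha$-dimensional and has mass comparable to $1$, $\lambda^{-\alpha}$ and $w^{(\alpha-1)_+}$, respectively. Letting $\lambda\to\infty$ gives the three necessary conditions. \qed

\subsection{Divergence on a prescribed set}
We consider the following three situations, in all of which $s\ge0$.
\begin{enumerate}
\item[(a)] $s<s_\circ$ and $E=\R^d$.
\item[(b)] $d=k=2$, $s=1/2$ and $E=\R^2$.
\item[(c)] $s\ge s_\circ$, $1<\alpha<k\beta$ and $E=\R\times E'$. Here $E'\subset\R^{d-1}$ is a nonempty compact set whose $\delta$-separated subsets have $O(\delta^{1-\alpha})$ elements for $0<\delta\le1$.
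\end{enumerate}

\begin{prop}\label{divergence}
In each of these situations there is an $f\in H^s(\R^d)$ with the following property. For every $x\in E$ there is a dense $G_\delta$ set of $P\in\cP$ such that $S_{tP}f(x)$ exists for all $t>0$ and $\limsup_{t\downarrow0}|S_{tP}f(x)|=\infty$.
\end{prop}

We first construct pieces of $f$ with frequency about $\lambda$.

\begin{lem}\label{blocks}
In each of {\rm(a)--(c)} there are a number $\sigma\in(0,2)$ and, for all large $\lambda$, functions $g=g_\lambda$ of the form \eqref{g} with the following properties.
\begin{enumerate}
\item[(1)] $Y$ lies in a fixed compact set, $\#Y\le\lambda^C$, and $\|g_\lambda\|_{H^s}\ge\lambda^{-C}$.
\item[(2)] $b$ is smooth, its support shrinks to $e_1$ as $\lambda\to\infty$, and $|\partial_1^mb|\le C_m\lambda^{\sigma m}$ for all $m\ge0$.
\item[(3)] There are numbers $M_\lambda\to\infty$ such that, for each $x\in E$ and all $\lambda\ge\lambda(x)$, some $R_{\lambda,x}\in\cP$ satisfies
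\[\|R_{\lambda,x}\|\lesssim(1+|x|)/\lambda,\qquad|S_{R_{\lambda,x}}g_\lambda(x)|\ge M_\lambda\|g_\lambda\|_{H^s}.\]
\end{enumerate}
\end{lem}

\begin{proof}
Fix a smooth function $0\le\phi\le1$ supported in $[-1,1]$ with $\phi=1$ near $0$. Let $a=1/\log\log\lambda$. In each case we shall have $0\le b\le1$ and $\int b^2\sim\int b$. For $x\in E$ we shall choose $y\in Y$ such that, with $z=x-y$, the phase $\lambda\Psi_z$ tends to $0$ uniformly on the support of $b$. We take $R_{\lambda,x}=P_{\lambda,z}$, which has the required size by \eqref{small}. If the terms with $\tilde y\ne y$ are negligible, both in \eqref{value} and in the expansion of $\|g\|_2^2$, then
\begin{equation}\label{ratio}
\|g\|_{H^s}^2\sim\lambda^{2s+d}\,\#Y\int b,\qquad
\frac{|S_{R_{\lambda,x}}g(x)|^2}{\|g\|_{H^s}^2}\gtrsim\frac{\lambda^\beta}{\#Y}\int b
\end{equation}
for $\lambda\ge\lambda(x)$. So we need the last quantity to tend to infinity. Properties (1) and (2) will be clear from the definitions.

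In case (a) we have $\beta>1/(k-1)$. Choose $1/(k-1)<\sigma<\min(\beta,2)$, $Y=\{0\}$, and
\begin{equation}\label{slab}
b(\eta)=\phi(\lambda^\sigma(1-\eta_1))\,\phi(|\eta'|/a).
\end{equation}
On its support $|\lambda\Psi_x|\lesssim|x|\lambda^{1-(k-1)\sigma}\to0$. Also, $\lambda^\beta\int b\sim\lambda^{\beta-\sigma}a^{d-1}\to\infty$.

In case (b) we have $\beta=1$. Take $\sigma=1$, $Y=\{0\}$, and
\[
b(\eta)=\sum_{m:\ 1\le4^m\le\lambda^{1/4}}\phi\big(a^{-1}4^m\lambda^{1/2}(1-\eta_1)\big)\,\phi\big(4^{-m}\lambda^{1/2}\eta_2-2\big).
\]
The summands have disjoint supports, on which $\lambda(1-\eta_1)^2\le a^2$ and $\lambda|\eta_2||1-\eta_1|\le3a$. Thus $|\lambda\Psi_x|\lesssim a|x|\to0$. Each summand has integral comparable to $a/\lambda$, so $\lambda\int b\sim a\log\lambda\to\infty$.

In case (c) choose $1/k<\sigma<\beta-(\alpha-1)/k$, so that $\sigma<1$, and define $b$ by \eqref{slab}. Let $\delta=\lambda^{-1/k}$ and $Y=\{0\}\times Y'$, where $Y'$ is a maximal $\delta$-separated subset of $E'$. For $x\in E$ choose $y\in Y$ with $|x'-y'|\le\delta$. On the support of $b$,
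\[|\lambda\Psi_z|\le|x_1|\lambda^{1-k\sigma}+\lambda^{(k-1)(1/k-\sigma)}\to0 .\]
If $\tilde y\ne y$, the integral in $\eta'$ in \eqref{value} is the Fourier transform of $\phi(|\cdot|/a)$ at a point of length
\[\lambda\,|y'-\tilde y'+(1-\eta_1)^{k-1}z'|\ge\lambda\delta/2\ge\lambda^{1/2}/2 .\]
So it is $O(\lambda^{-M})$ for every $M$. The same holds for the cross terms in $\|g\|_2^2$. Hence \eqref{ratio} is valid, and its last quantity is $\gtrsim\lambda^{\beta-\sigma-(\alpha-1)/k}a^{d-1}\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{divergence}]
Fix a sequence $(P_j)_{j\ge1}$ in $\cP$ which enters every nonempty open set infinitely often. For $\lambda_0=1$ and numbers $\lambda_j\ge2\lambda_{j-1}$ to be chosen, set
\[
t_j=\lambda_j^{-1/2},\qquad
\widehat{f_j}=2^{-j}e^{-it_jP_j}\,\frac{\widehat{g_{\lambda_j}}}{\|g_{\lambda_j}\|_{H^s}},\qquad
f=\sum_{j\ge1}f_j\in H^s .
\]
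We choose the $\lambda_j$ successively so large that
\begin{equation}\label{head}
2^{-j}M_{\lambda_j}\ge j+\sum_{l<j}\|\widehat{f_l}\|_1,
\end{equation}
and
\begin{equation}\label{tail}
\sup_{N\ge1}|S^N_Pf_j(x)|\le2^{-j}\quad\text{if }|x|\le j,\ \ \|P\|\le j,\ \ |P^{(k)}(e_1)|\ge t_{j-1}/j .
\end{equation}

To see that \eqref{tail} can be achieved, write $\lambda=\lambda_j$ and substitute $\xi=\lambda\eta$. For each $y\in Y$ we obtain an integral with amplitude $b(\eta)e^{-\lambda^2|\eta|^2/N^2}$ and phase
\[\lambda^k\Phi(\eta)=\lambda(x-y)\cdot\eta+P(\lambda\eta)-\lambda^{-1/2}P_j(\lambda\eta).\]
On the support of $b$, the derivatives of $\Phi$ and of the Gaussian factor are bounded independently of $\lambda$ and $N$, and $\partial_1\Phi=kP^{(k)}(e_1)+o(1)$ as $\lambda\to\infty$. These statements are uniform over the $x$ and $P$ in \eqref{tail}. So each integration by parts in $\eta_1$ gains a factor $\lambda^{\sigma-k}$, up to a constant depending on $j$, $P_j$ and $t_{j-1}$. Since $\sigma<2\le k$, property (1) of Lemma \ref{blocks} shows that \eqref{tail} holds for large $\lambda$.

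Let $\cO=\{P\in\cP:P^{(k)}(e_1)\ne0\}$, which is an open dense cone. Fix $x\in E$. On any compact subset of $\cO$, the bound \eqref{tail} applies for all large $j$. By dominated convergence, $S_Pf(x)=\sum_jS_Pf_j(x)$ exists and is continuous for $P\in\cO$. Hence the sets
\[\cO_n=\{P\in\cO:|S_{tP}f(x)|>n\text{ for some }0<t<1/n\},\qquad n\ge1,\]
are open. By Baire's theorem it remains to show that they are dense.

Let $\mathcal B\subset\cO$ be a closed ball. There are arbitrarily large $j$ for which $P_j$ lies in the concentric ball of half the radius. For such $j$ put
\[\widetilde P=P_j+t_j^{-1}R_{\lambda_j,x}.\]
Since $\|\widetilde P-P_j\|\lesssim(1+|x|)\lambda_j^{-1/2}$, we have $\widetilde P\in\mathcal B$ if $j$ is large. By Lemma \ref{blocks}, $|S_{t_j\widetilde P}f_j(x)|\ge2^{-j}M_{\lambda_j}$. The terms with $l<j$ are controlled by \eqref{head}. On $\mathcal B$ the number $|P^{(k)}(e_1)|$ is bounded below, and $t_{l-1}\le t_j$ for $l>j$. So, if $j$ is large, \eqref{tail} applies to $S_{t_j\widetilde P}f_l(x)$ for every $l>j$. Altogether $|S_{t_j\widetilde P}f(x)|\ge j-1$. Thus $\widetilde P\in\mathcal B\cap\cO_n$ for large $j$.
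\end{proof}

\subsection{Proofs of Theorems \ref{main} and \ref{dimension}}
The positive statements were proved in Section \ref{convergence}. Cases (a) and (b) of Proposition \ref{divergence} give Theorem \ref{main} (ii), and with it the first line in Theorem \ref{dimension}.

For the second line let $1/k<\beta\le1/(k-1)$ and $1<\alpha<k\beta$. Then $0<\alpha-1<1$. We apply case (c) with $E'$ a self-similar Cantor set of dimension $\alpha-1$ on a line. For the resulting $f$, the set $\cD(f,\cU)$ contains $\R\times E'$, which has dimension $\alpha$. Now let $\alpha\to k\beta$.

The lower bound in the third line only reflects the singularities of Sobolev functions (cf.\ \cite{zu}). Let $0<\alpha<\beta\le1/k$, and let $E\subset\R^d$ be a self-similar Cantor set of dimension $\alpha$ on a line. Its $\delta$-neighborhood has measure $O(\delta^{d-\alpha})$. By mollification we find smooth functions $\chi_j\ge0$ which equal $1$ on the $2^{-j}$-neighborhood of $E$ and satisfy
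\[\|\chi_j\|_{H^s}\lesssim2^{js}2^{-j(d-\alpha)/2}=2^{-j(\beta-\alpha)/2}.\]
Then $f=\sum_{j\ge1}\chi_j$ is a nonnegative function in $H^s$, and for each $n$ we have $f\ge n$ near $E$. Hence $S^N_0f\to\infty$ on $E$, so that $E\subset\cD(f,P)$ for every $P$. Letting $\alpha\to\beta$ completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{acp} C. An, R. Chu and L. B. Pierce, \emph{Counterexamples for high-degree generalizations of the Schr\"odinger maximal operator}, arXiv:2103.15003.

\bibitem{bbcr} J. A. Barcel\'o, J. Bennett, A. Carbery and K. M. Rogers, \emph{On the dimension of divergence sets of dispersive equations}, Math. Ann. {\bf 349} (2011), 599--622.

\bibitem{bgzz} S. Basu, S. Guo, R. Zhang and P. Zorin-Kranich, \emph{A stationary set method for estimating oscillatory integrals}, arXiv:2103.08844.

\bibitem{bad} M. Ben-Artzi and A. Devinatz, \emph{Local smoothing and convergence properties of Schr\"odinger type equations}, J. Funct. Anal. {\bf 101} (1991), 231--254.

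\bibitem{bo} J. Bourgain, \emph{A note on the Schr\"odinger maximal function}, J. Anal. Math. {\bf 130} (2016), 393--396.

\bibitem{bg} J. Bourgain and L. Guth, \emph{Bounds on oscillatory integral operators based on multilinear estimates}, Geom. Funct. Anal. {\bf 21} (2011), 1239--1295.

\bibitem{clmp} Z. Cao, J. Li, C. Miao and Y. Pang, \emph{Weighted $L^2$ restriction and comparison of nondegeneracy conditions for quadratic manifolds of arbitrary codimensions}, arXiv:2506.18657.

\bibitem{ca} L. Carleson, \emph{Some analytic problems related to statistical mechanics}, Euclidean harmonic analysis, Lecture Notes in Math. 779, Springer, 1980, 5--45.

\bibitem{chu} R. Chu, \emph{Counterexamples for generalizations of the non-elliptic Schr\"odinger maximal operator}, arXiv:2608.30048.

\bibitem{dk} B. E. J. Dahlberg and C. E. Kenig, \emph{A note on the almost everywhere behavior of solutions to the Schr\"odinger equation}, Harmonic analysis, Lecture Notes in Math. 908, Springer, 1982, 205--209.

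\bibitem{dgl} X. Du, L. Guth and X. Li, \emph{A sharp Schr\"odinger maximal estimate in $\R^2$}, Ann. of Math. (2) {\bf 186} (2017), 607--640.

\bibitem{dz} X. Du and R. Zhang, \emph{Sharp $L^2$ estimates of the Schr\"odinger maximal function in higher dimensions}, Ann. of Math. (2) {\bf 189} (2019), 837--861.

\bibitem{epv} D. Eceizabarrena and F. Ponce-Vanegas, \emph{Pointwise convergence over fractals for dispersive equations with homogeneous symbol}, arXiv:2108.10339.

\bibitem{kr} C. E. Kenig and A. Ruiz, \emph{A strong type $(2,2)$ estimate for a maximal operator associated to the Schr\"odinger equation}, Trans. Amer. Math. Soc. {\bf 280} (1983), 239--246.

\bibitem{kw} L. Kolasa and T. Wolff, \emph{On some variants of the Kakeya problem}, Pacific J. Math. {\bf 190} (1999), 111--154.

\bibitem{lr} R. Luc\`a and K. M. Rogers, \emph{A note on pointwise convergence for the Schr\"odinger equation}, Math. Proc. Cambridge Philos. Soc. {\bf 166} (2019), 209--218.

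\bibitem{ma} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem{oa1} OpenAI, \emph{Endpoint convergence for the planar Schr\"odinger equation}, preprint (2026), github.com/openai/math.

\bibitem{oa2} \bysame, \emph{Endpoint pointwise convergence for the Schr\"odinger equation in higher dimensions}, preprint (2026), github.com/openai/math.

\bibitem{ps} D. H. Phong and E. M. Stein, \emph{The Newton polyhedron and oscillatory integral operators}, Acta Math. {\bf 179} (1997), 105--152.

\bibitem{rs} F. Ricci and E. M. Stein, \emph{Harmonic analysis on nilpotent groups and singular integrals. I. Oscillatory integrals}, J. Funct. Anal. {\bf 73} (1987), 179--194.

\bibitem{rvv} K. M. Rogers, A. Vargas and L. Vega, \emph{Pointwise convergence of solutions to the nonelliptic Schr\"odinger equation}, Indiana Univ. Math. J. {\bf 55} (2006), 1893--1906.

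\bibitem{sjsj} P. Sj\"ogren and P. Sj\"olin, \emph{Convergence properties for the time-dependent Schr\"odinger equation}, Ann. Acad. Sci. Fenn. Ser. A I Math. {\bf 14} (1989), 13--25.

\bibitem{sj} P. Sj\"olin, \emph{Regularity of solutions to the Schr\"odinger equation}, Duke Math. J. {\bf 55} (1987), 699--715.

\bibitem{ss} P. Sj\"olin and F. Soria, \emph{Estimates for multiparameter maximal operators of Schr\"odinger type}, J. Math. Anal. Appl. {\bf 411} (2014), 129--143.

\bibitem{ve} L. Vega, \emph{Schr\"odinger equations: pointwise convergence to the initial data}, Proc. Amer. Math. Soc. {\bf 102} (1988), 874--878.

\bibitem{zu} D. \v Zubrini\'c, \emph{Singular sets of Sobolev functions}, C. R. Math. Acad. Sci. Paris {\bf 334} (2002), 539--544.

\end{thebibliography}
\end{document}
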